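\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newenvironment{Proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{{\cal F}}

\begin{document}

\title{The exact speed of the stochastic Burgers equation with branching noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-negative solutions of
\begin{equation}\label{burg}
\partial_t\psi=\nu\Delta\psi+\nabla\psi^2+\sqrt{\gamma\psi}\,\eta
\end{equation}
on the real line, where $\eta$ is space-time white noise. Without the noise, or without the nonlinearity, mass travels a distance of order $\sqrt t$. We prove that the two together carry it faster than linearly. Given survival, all but a vanishing fraction of the mass is located at
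$$-(v_*+o(1))\sqrt\gamma\;t\,\big(\ln(t/\nu)\big)^{3/4}\qquad\mbox{as }t/\nu\to\infty,$$
for a universal constant $v_*$ which we identify. The mean energy diverges at the same logarithmic rate, and in the inviscid limit all mass escapes to infinity.
\end{abstract}

\section{Introduction}

The randomly forced Burgers equation is a basic model for the interplay of noise and nonlinear transport over many scales. If the unknown is a density of particles that die and reproduce, the natural forcing is branching noise, and one arrives at (\ref{burg}). Gugg and Duan \cite{GD} obtained this equation on the circle as a subsequential limit of Markov jump processes. Bonnet and Adler \cite{BA} constructed solutions on the line and called them the Burgers superprocess. These works leave open how the solutions behave at large times or small viscosity, which is the regime of interest for a model of turbulence. We answer this question on the line.

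More precisely, for $\gamma=0$ a finite mass spreads diffusively. Without $\nabla\psi^2$, Equation (\ref{burg}) describes super-Brownian motion \cite{KS}, which is diffusive as well. For the full equation, the substitution $\psi(\lambda t,\lambda x)$ only replaces $\nu$ by $\nu/\lambda$. This suggests ballistic motion governed by an inviscid equation. We show that the suggestion is wrong: each scale between the viscous one and $t$ adds to the speed, and the total grows like $v_*\sqrt\gamma\,(\ln(t/\nu))^{3/4}$.

Our method has two parts. First we use the mass to the left of a point as a new coordinate. In this coordinate the noise acts through a flow of Feller diffusions, and (\ref{burg}) is compared from both sides with a last passage problem in that flow. Moving across the flow at rate $q$ earns a displacement $2\sqrt q$ per unit time. Then we renormalize the passage problem. On each scale it pays to vary $q$ by about $q^{2/3}$, and this gains an amount $q^{1/3}$. After $\tau$ scales the reward $2\sqrt q$ has turned into a function $G(\tau,q)$ which, up to a constant time change, solves
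$$\partial_\tau G=(\partial_qG)^{4/3}(-\partial_q^2G)^{-1/3},\qquad G(0,q)=2\sqrt q .$$
The solution is self-similar, and $G(\tau,0)$ is a multiple of $\tau^{3/4}$.

The flow is that of Dawson and Li \cite{DL}. Xiong \cite{Xi} used it to write an equation for the distribution function of super-Brownian motion. Our comparison combines this idea with the Yamada--Watanabe smoothing \cite{YW} and the Hopf--Cole transform. Recent papers on related equations, such as \cite{LXY} and \cite{MW}, concern well-posedness, particle approximation and compact support. We know of no earlier result on the speed of (\ref{burg}), even on the level of exponents.

The power $3/4$ of a logarithm is familiar from minimax matching \cite{LS} and from the planar random field Ising model \cite{DW}. The work closest to our renormalization is that of Otto, Palmieri and Wagner \cite{OPW} on curves in a Brownian potential; see also \cite{DEP}, \cite{OP}, and \cite{COP} for an isoperimetric version. Their limit theorem, quoted as (\ref{opw}) below, is our main external input. The technique of coarse-graining paths and counting the coarse paths is also taken from \cite{DW} and \cite{OPW}. In those problems the environment is Gaussian. Here it is a branching flow which bends the paths, the whole function $G$ has to be followed through the scales, and the answer is read off at $q=0$, where no Gaussian approximation is valid. A flow of an entire nonlinearity through logarithmic scales occurs in \cite{DG} for a different equation. That critical branching shortens distances across a forest was shown for causal maps in \cite{CHN}.

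Section \ref{result} describes the models and states the theorems. They are proved in Section \ref{proofs}, with the help of three auxiliary lemmata collected in Section \ref{aux}.

\section{Problem and Result}\label{result}

{\bf The stochastic model.} Let $\gamma>0$, and let $\psi_0\ge0$ be continuous with compact support and mass $M_0>0$. A solution of (\ref{burg}) is a continuous, non-negative, adapted field $\psi$ on a filtered space carrying a white noise $\eta$, such that $\int_0^t(\|\psi_s\|_{L^1}+\|\psi_s\|_{L^2}^2)\,ds<\infty$ a.s.\ and
$$\la\psi_t,\varphi\ra=\la\psi_0,\varphi\ra+\int_0^t\big(\nu\la\psi_s,\varphi''\ra-\la\psi_s^2,\varphi'\ra\big)ds+\int_0^t\!\!\int\sqrt{\gamma\psi}\,\varphi\,\eta(ds,dx)$$
for all $t$ and all $\varphi\in C_c^\infty(\R)$. For existence see \cite{BA}. By a cutoff, the identity extends to smooth bounded $\varphi$ with bounded derivatives. In particular $M_t=\la\psi_t,1\ra$ is a Feller diffusion.

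\medskip
{\bf The passage model.} Let $\Phi:\R\to\R$ be the right-continuous, non-decreasing compound Poisson process with $\Phi(0)=0$ and
\begin{equation}\label{lap}
E\,e^{\theta(\Phi(b)-\Phi(a))}=\exp\Big(\frac{(b-a)\theta}{1-\theta/2}\Big),\qquad a<b,\ \theta<2 .
\end{equation}
Let $\Phi_1,\Phi_2,\ldots$ be independent copies. For $q\ge0$, a {\em $q$-path} of length $N$ is a sequence $h_0,\ldots,h_N$ with
$$h_t=\Phi_t(h_{t-1})+q-q_t,\qquad q_t\ge0 .$$
The $q_t$ are its {\em speeds}, and $R=\sum_{t=1}^N2\sqrt{q_t}$ is its {\em reward}. Paths need not be adapted.

\medskip
{\bf The constant.} Let $B_j$, $j\in\Z$, be independent two-sided Brownian motions. For $h\in\R^{L+1}$ put
$$B(h)=\sum_{j=0}^{L-1}B_j(h_j),\qquad D(h)=\frac12\sum_{j=1}^L(h_j-h_{j-1})^2,$$
and let $\Gamma_L(d)=L^{-1}\sup\{B(h):h_0=h_L=0,\ D(h)\le dL\}$. By \cite[Theorem 2]{OPW} there is $a_*\in(0,\infty)$ such that, as $L\to\infty$ along the powers of $2$,
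\begin{equation}\label{opw}
(\ln L)^{-3/4}E\,\Gamma_L(1)\longrightarrow4(a_*/3)^{3/4}.
\end{equation}
Let $\rho$ be the solution of
\begin{equation}\label{ode}
\rho'=3-\tfrac94(\rho-2y)\rho^{-1/3},\qquad 2y\le\rho(y)\le3y,\quad y\ge0,
\end{equation}
and define $g$ by
\begin{equation}\label{gdef}
g/g'=2y+\tfrac43\rho^{1/3},\qquad g(y)/\sqrt y\to2\ \mbox{ as }y\to\infty .
\end{equation}
Lemma \ref{LG} shows that these functions are well defined and that $1.75<g(0)<1.95$. We set
$$v_*=g(0)\,a_*^{3/4}.$$

\begin{Thm}\label{main}
Fix $\gamma$, $\psi_0$ and $t_0>0$. Put
$$x_*=v_*\sqrt\gamma\;t\,(\ln(t/\nu))^{3/4},\qquad M^{\rm out}_t=\int_{|x+x_*|>\eps x_*}\psi(t,x)\,dx .$$
For all $\eps,A>0$ there is $\Lambda$ such that, whenever $0<\nu\le1$, $t\ge t_0$ and $t/\nu\ge\Lambda$, every solution of (\ref{burg}) satisfies
\begin{enumerate}
\item[(i)] $E\,M_t^{\rm out}\le(t/\nu)^{-A}$,
\item[(ii)] $E\,[M_t^{\rm out}/M_t\mid M_t>0]\le\eps$,
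\item[(iii)] $\displaystyle(1-\eps)M_0x_*\le E\int_0^t\|\psi_s\|_{L^2}^2\,ds\le(1+\eps)M_0x_*$.
\end{enumerate}
\end{Thm}

For fixed $\nu$ this gives the speed of the surviving population. For fixed $t$ it describes the inviscid limit. The theorem rests on the following result.

\begin{Thm}\label{lpp}
Let $\eps,A>0$ and write $n=\ln T$.
\begin{enumerate}
\item[(a)] There is an integer $L\ge2$ such that for all large powers $T$ of $L$, with probability at least $1-T^{-A}$, every $0$-path with $0\le h_0\le nT$ and $h_T\ge0$ has $R\le(v_*+\eps)Tn^{3/4}$.
\item[(b)] For all large integers $T$, with probability at least $1-T^{-A}$, some $0$-path with $h_0=h_T=0$ has $R\ge(v_*-\eps)Tn^{3/4}$.
\end{enumerate}
\end{Thm}

\begin{Rem}\rm
Theorem \ref{lpp} is proved in Lemmata \ref{Lup}--\ref{Lzero}, and Theorem \ref{main} in Lemmata \ref{Lito}--\ref{Lend}. Uniqueness for (\ref{burg}) is not used. The theorem locates the mass up to a superpolynomially small remainder; it makes no claim about the exact support. We do not treat the periodic problem, and we know no closed form for $a_*$.
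\end{Rem}

\section{Proofs}\label{proofs}

All $\sigma$-fields are completed, so the suprema below are measurable. Put
$$H(p,\sigma)=p^{4/3}\sigma^{-1/3},\qquad G(\tau,q)=\tau^{3/4}g(q\tau^{-3/2}).$$
The function $H$ is convex and homogeneous of degree one. The properties of $G$ are listed in Lemma \ref{LG}.

\begin{Defi}\label{frames}\rm
(i) {\em Frames.} A path with constant speed is called a {\em line}. For an adapted sequence $\ell$, the recentred maps
$$\Phi_t^\ell(h)=\Phi_t(\ell_{t-1}+h)-\Phi_t(\ell_{t-1})$$
are again copies of $\Phi$, each independent of the past. If $\ell$ is a line of speed $q'$, then $h$ is a $q$-path exactly if $h-\ell$ is a $q'$-path for the recentred maps. The speeds and the reward are unchanged. We call this passing to the frame of $\ell$.

(ii) {\em Blocks.} Fix $q\ge0$ and $\delta>0$. Divide a time interval of length $LN$ into $L$ blocks of length $N$, and write $m=\ln L$, $k=\ln N$. Consider the line which enters block $j$ at height $i\delta N$ and has speed $q+s\delta$, that is, $h_t=\Phi_t(h_{t-1})-s\delta$. Write its height at the end of the block as
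$$\ell_j(i,s)=(i-s)\delta N+N\sqrt\delta\,Z_j(i,s).$$
The fields $Z_j$ are independent, and Lemma \ref{LZ} bounds their increments. Put
$$\omega_j(i,s)=|Z_j(i+1,s)-Z_j(i,s)|+|Z_j(i,s+1)-Z_j(i,s)| .$$
\end{Defi}

We begin with the upper bound. Fix $\eps>0$. For $0\le\tau\le1$ and $y\ge0$ let
$$f(\tau,y)=e^{\eps\tau}\big(G(a_*\tau+\eps,y+\eps)+\eps\big),\qquad w=1+y .$$
By Lemma \ref{LG}, with constants depending on $\eps$,
\begin{equation}\label{fprop}
\begin{gathered}
f_\tau=a_*H(f_y,-f_{yy})+\eps f,\qquad f(0,y)\ge2\sqrt y+\eps,\\
f\asymp w^{1/2},\quad f_y\asymp w^{-1/2},\quad-f_{yy}\asymp w^{-3/2},\quad|f_{\tau y}|\le C .
\end{gathered}
\end{equation}
Take $\delta=n=\ln T$, and put $\overline G(k,q)=n^{3/4}f(k/n,q/n^{3/2})$ and $p=\partial_q\overline G(k,q)$. For $N\le T$ define
$$S(N,q)=\sup\{R+p(h_N-h_0)\},\qquad X(N,q)=n^{1/4}\big(S(N,q)/N-\overline G(k,q)\big).$$
The supremum runs over all $q$-paths with $0\le h_0\le nN$ and $\ell_1(0,1)\le h_N\le\ell_1(1,0)$.

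\begin{Lemma}\label{Lup}
For each $\lambda\ge1$ there is $L$ such that, for all large powers $T$ of $L$,
$$E\,e^{\lambda X(N,q)}\le1\qquad\mbox{for all }N\in\{1,L,L^2,\ldots,T\},\ q\in n\N_0 .$$
Consequently Theorem \ref{lpp}(a) holds.
\end{Lemma}

\begin{Proof}
Constants may depend on $\eps$ and $\lambda$. Dependence on $L$ is indicated by a subscript, and $n$ is large depending on $L$.

For $N=1$, concavity gives $2\sqrt{q_1}+p(q-q_1)\le\overline G(0,q)-\eps n^{3/4}$. Hence $X(1,q)\le-\eps n+Cn^{-1/2}\Phi_1(n)$, and the claim follows from (\ref{lap}). We now pass from $N$ to $LN$. Write $\tau=k/n$, $y=q/n^{3/2}$, $\alpha=f_y(\tau,y)$ and $\beta=-f_{yy}(\tau,y)$.

\medskip\noindent
(i) {\em Coarse-graining.} For $q+ns\ge0$ set
$$P(s)=n\big[f(\tau,y)+\alpha s/\sqrt n-f(\tau,y+s/\sqrt n)\big].$$
Then $P(0)=P'(0)=0$ and $0<P''\le C$. Using (\ref{fprop}) for $|s|\le w\sqrt n$ and convexity beyond, we get
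\begin{equation}\label{P}
P(s)\ge c\min\big(s^2w^{-3/2},\,|s|\sqrt n\,w^{-1/2}\big),\qquad|P'|\le C\min(\sqrt P,\sqrt n).
\end{equation}

Take a path that competes in $S(LN,q)$ and put $i_j=\lfloor h_{jN}/(nN)\rfloor$. Let $s_j$ be the largest integer with $q+ns_j\ge0$ and $h_{jN}\le\ell_j(i_{j-1}+1,s_j)$. It exists, because the line of speed zero stays above the path and $\ell_j(i,s)\to-\infty$ as $s\to\infty$. By maximality, $h_{jN}\ge\ell_j(i_{j-1},s_j+1)$. So in the frame of the line $(i_{j-1},s_j)$, the $j$-th piece of the path competes in a copy of $S(N,q+ns_j)$. Let $X_j$ be the corresponding copy of $X(N,q+ns_j)$. Abbreviate $Z_j=Z_j(i_{j-1},s_j)$ and $\omega_j=\omega_j(i_{j-1},s_j)$. Let $\omega_*$ be the variable $\omega_1(0,0)$ formed with $LN$ in place of $N$.

The increment $\Delta_j$ of the $j$-th piece in its own frame satisfies
$$h_{jN}-h_{(j-1)N}=\Delta_j-s_jnN+N\sqrt nZ_j,\qquad|\Delta_j|\le nN(2+\omega_j/\sqrt n).$$
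Moreover, with $d_j=i_j-i_{j-1}+s_j$,
\begin{equation}\label{adm}
0\le i_0\le L,\quad|d_j|\le2+\frac{|Z_j|+\omega_j}{\sqrt n},\quad|i_L|\le1+L\Big(1+\frac{\omega_*}{\sqrt n}\Big).
\end{equation}
Call an integer sequence $\pi=(i_0,\ldots,i_L,s_1,\ldots,s_L)$ with all $q+ns_j\ge0$ {\em admissible} if (\ref{adm}) holds. Put $|\pi|=\sum_j(|s_j|+|d_j|)$.

The price $p$ differs from the price used in the $j$-th copy by $n^{-5/4}P'(s_j)$. It differs from the price used in $S(LN,q)$ by at most $Cmn^{-7/4}$. Summing over the blocks and using (\ref{P}), we obtain
\begin{equation}\label{rec}
X(LN,q)\le F^*/L+\xi-n\big(f(\tau+m/n,y)-f(\tau,y)\big).
\end{equation}
Here $\xi=Cmn^{-1/2}(2+\omega_*)$, and $F^*$ is the supremum over admissible $\pi$ of
$$F(\pi)=\sum_{j=1}^L\Big[\alpha Z_j-P(s_j)+C\sqrt{P(s_j)}+C\omega_j+X_j\Big].$$
By Lemma \ref{LZ}, $Ee^{2\lambda\xi}\to1$ as $n\to\infty$, uniformly in $N$ and $q$.

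\medskip\noindent
(ii) {\em A rough bound.} We claim that for each deterministic $\pi$
\begin{equation}\label{rough}
E\big[e^{F(\pi)/4};\ \pi\mbox{ admissible}\big]\le C_L\,e^{-|\pi|/w}.
\end{equation}
Bound the indicator of admissibility by
$$\exp\Big(\frac Kw\sum_j\big(2+(|Z_j|+\omega_j)/\sqrt n-|d_j|\big)\Big),$$
where $K$ will depend only on $L$. For $n\ge K^2$ the total coefficient of $|Z_j|$ is at most $Cw^{-1/2}$. Different blocks are independent. Within a block we apply H\"older's inequality, Lemma \ref{LZ}, and the induction hypothesis, which gives $Ee^{X_j}\le1$. Since $|i_j|\le L+|\pi|$, the left side of (\ref{rough}) is at most
$$C_L\exp\Big(\frac{CL|\pi|}w-\frac18\sum_jP(s_j)-\frac Kw\sum_j|d_j|\Big).$$
Choose $K=CL+1$. By (\ref{P}), $P(s)/8\ge K|s|/w-C_L$ for large $n$. This proves (\ref{rough}).

Summing over $\pi$ gives $Ee^{F^*/4}\le C_Lw^{2L}$. For $L\ge16\lambda$, Jensen's inequality yields
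\begin{equation}\label{rough2}
Ee^{4\lambda F^*/L}\le C_Lw^{32\lambda}.
\end{equation}
The quantity subtracted in (\ref{rec}) is at least $cm\sqrt w$. Thus the induction step holds for all $w\ge w_0$, where $w_0$ depends on $L$ but not on $n$.

\medskip\noindent
(iii) {\em The sharp bound.} Suppose the step fails for a sequence $n\to\infty$, with arbitrary $N$ and with $w\le w_0$. We may assume that $(\tau,y)$ converges. We estimate $Ee^{2\lambda F^*/L}$.

By (\ref{rough}) and Jensen's inequality, the sequences with $|\pi|>K'$ contribute an amount that tends to $0$ as $K'\to\infty$, uniformly in $n$. There are finitely many others. With probability tending to one, all admissible ones among them have $|d_j|\le2$ and $|i_L|\le2L$. By (\ref{rough2}), the exceptional event contributes $o(1)$.

For bounded $s$ we have $P(s)=\beta s^2/2+o(1)$. Fix a small $\kappa>0$. If $|d_j|\le2$, then $(i_j-i_{j-1})^2\le(1+\kappa/4)s_j^2+C_\kappa$. So for the remaining sequences $F\le F_1+F_2$, where
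\begin{align*}
F_1&=\alpha\sum_jZ_j(i_{j-1},0)-(1-\kappa)\beta D(i),\\
F_2&=\sum_j\Big[\alpha|Z_j-Z_j(i_{j-1},0)|+C\omega_j+X_j+C_\kappa-\kappa\beta s_j^2/4\Big].
\end{align*}
Let $F_1^*$ and $F_2^*$ be the maxima over all $\pi$ with $|\pi|\le K'$, $0\le i_0\le L$, $|i_L|\le2L$, $|d_j|\le2$ and $q+ns_j\ge0$. As in (ii),
$$Ee^{F_2^*/4}\le(L+1)\Big(5C_\kappa\sum_{s\in\Z}e^{C\alpha^2|s|-\kappa\beta s^2/16}\Big)^L\le(C_\kappa w)^L ,$$
because $\alpha^4/\beta\le C$ and $\beta^{-1/2}\le Cw$. Hence $Ee^{4\lambda F_2^*/L}\le(C_\kappa w)^{16\lambda}$.

By Lemma \ref{LZ}, the variables $Z_j(i,0)$ converge jointly in law to $B_{j-1}(i)$, with bounded exponential moments of every order. The numbers $\alpha$, $\beta$ and $H=H(\alpha,\beta)$ are bounded independently of $L$ and $w_0$. So Lemma \ref{LB}(b) gives, for suitable arbitrarily large $L$,
$$\limsup Ee^{4\lambda F_1^*/L}\le\exp\Big(4\lambda\big(a_*(1-\kappa)^{-1/3}H+\kappa\big)m\Big).$$
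Let $K'\to\infty$. The Cauchy--Schwarz inequality, (\ref{rec}) and (\ref{fprop}) give
$$\limsup\frac1\lambda\ln Ee^{\lambda X(LN,q)}\le\Big(a_*\big((1-\kappa)^{-1/3}-1\big)H+\kappa-\eps f\Big)m+4\ln(C_\kappa w).$$
Recall that $f\ge c\sqrt w$ and $H\le C$. If first $\kappa$ is chosen small and then $L$ large, the right side is negative for all $w\ge1$. These choices do not involve $w_0$. This contradiction completes the induction.

\medskip\noindent
(iv) {\em Conclusion.} Every path in Theorem \ref{lpp}(a) competes in $S(T,0)$, so $R\le S(T,0)+CTn^{1/4}$. By Markov's inequality, $S(T,0)\le(f(1,0)+\eps)Tn^{3/4}$ except with probability $T^{-\lambda\eps}$. Finally, $f(1,0)\to v_*$ as $\eps\to0$, and $\lambda$ is arbitrary.
\end{Proof}

For the lower bound, let $V(N,q)$ be the supremum of $R$ over the $q$-paths with $h_0=h_N=0$. Allowing $h_N\ge0$ gives the same value, since the last speed can be raised.

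\begin{Lemma}\label{Llow}
For every $v<v_*$ there are $L$ and $Q<\infty$ such that
$$P\big(V(T,Q)\ge vT(\ln T)^{3/4}\big)\ge1/2$$
for all large powers $T$ of $L$.
\end{Lemma}

\begin{Proof}
Let $\eps>0$ be small and put $a_1=a_*-5\eps$. We first choose a large power $L$ of $2$, and then large constants $k_0$ and $q_*$. In steps (i)--(iii), $o(1)$ refers to $k_0,q_*\to\infty$ with $L$ fixed. It is uniform in $T$, $N$ and $q>q_*$.

\medskip\noindent
(i) {\em A subsolution.} For $0\le k\le n=\ln T$ and $q>0$ put
$$\underline G(k,q)=G(a_1(k+k_0),q)-Ck_0^{3/4}-Kq^{-1/3},\qquad K=q_*^{1/3}G(a_1(n+k_0),q_*).$$
By Lemma \ref{LG} we can fix $C$ so that $\underline G(0,q)\le2\sqrt q$. Also $\underline G\le0$ for $q\le q_*$. Define
$$p=\partial_q\underline G,\quad\sigma=-\partial_q^2\underline G,\quad\delta=(p/\sigma)^{2/3},\quad u=H(p,\sigma)=p\sqrt\delta=\sigma\delta^2 .$$
Let $(p_0,\sigma_0)$ and $(p_1,\sigma_1)$ be the contributions to $(p,\sigma)$ of the first and last terms of $\underline G$. Then $r=p_0/\sigma_0\in[2q,3q]$ and $p_1/\sigma_1=3q/4$. So $3q/4\le p/\sigma\le3q$, and convexity of $H$ gives
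$$u\ge H(p_0,\sigma_0)+\tfrac13r^{1/3}(4p_1-r\sigma_1)\ge H(p_0,\sigma_0).$$
Therefore $\partial_k\underline G\le a_1u$. By Lemma \ref{LG}(c), the quantities $p$, $\sigma$ and $u$ change by factors $1+o(1)$ when $k$ changes by at most $m$ and $q$ by at most $C_L\delta$. In particular
\begin{equation}\label{kstep}
\underline G(k+m,q)\le\underline G(k,q)+(a_1m+o(1))u .
\end{equation}

We prove by induction on $N=1,L,\ldots,T$ that for all $q>0$
\begin{equation}\label{hyp}
Ee^{Y(N,q)}\le2,\qquad Y(N,q)=\big(\underline G(k,q)-V(N,q)/N\big)_+\big/u(k,q).
\end{equation}
For $N=1$ or $q\le q_*$ we have $Y=0$. So let $q>q_*$, assume (\ref{hyp}) for $N$, and use blocks with $\delta=\delta(k,q)$.

\medskip\noindent
(ii) {\em Candidates.} Let $\cal H$ be the set in Lemma \ref{LB}(a), and let $b=(4a_*/3-2\eps)m$. To $i\in\cal H$ we assign the adapted path from $0$ which in block $j$ has the speed
$$q^{(j)}=q+\delta s_j,\qquad s_j=i_{j-1}-i_j+b/\sqrt\delta .$$
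Taylor's formula and the bound $D(i)\le(a_*/3+\eps)mL$ give
\begin{equation}\label{gain}
\frac1L\sum_j\underline G(k,q^{(j)})\ge\underline G(k,q)+\big((a_1+2\eps)m-o(1)\big)u .
\end{equation}
The height of the path at time $jN$ is $z_j\delta N$, where
$$z_j=i_j+\delta^{-1/2}\Big(\sum_{l\le j}Z_l(z_{l-1},s_l)-jb\Big).$$
Call $i$ {\em feasible} if $z_L\ge0$, that is, if $\sum_jZ_j(z_{j-1},s_j)\ge Lb$.

By Lemma \ref{LZ} and induction on $j$, with probability $1-o(1)$ we have $|z_j-i_j|\le1$ for all $j$ and all $i\in\cal H$. On $\{|z_{j-1}-i_{j-1}|\le1\}$, given the past, the variable
$$\exp|Z_j(z_{j-1},s_j)-Z_j(i_{j-1},0)|$$
has mean at most $C\exp(4|i_j-i_{j-1}|)$. Now $\sum_j|i_j-i_{j-1}|\le CL\sqrt m$ and $|{\cal H}|\le(Cm)^L$. A union bound shows that, except with probability $e^{-L}+o(1)$,
$$\Big|\sum_jZ_j(z_{j-1},s_j)-\sum_jZ_j(i_{j-1},0)\Big|\le CL\sqrt m\qquad\mbox{for all }i\in{\cal H}.$$
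As $\delta\to\infty$, the second sums converge jointly in law to $B(i)$, $i\in\cal H$. By Lemma \ref{LB}(a), the event $\Omega_0$ that some $i\in\cal H$ is feasible satisfies $P(\Omega_0^c)\le2\exp(-m^{5/4})$.

\medskip\noindent
(iii) {\em The induction step.} Add the path $h\equiv0$ as a further candidate. It is always feasible. In the frame of a candidate, block $j$ carries a copy $V_j$ of $V(N,q^{(j)})$ that is independent of the past. Let $Y_j$ be the corresponding copy of $Y(N,q^{(j)})$. For a feasible candidate, concatenation gives $V(LN,q)\ge\sum_jV_j$.

Let $Y^*$ be the maximum of $L^{-1}\sum_jY_j$ over all candidates. Then
$$Ee^{LY^*}\le(|{\cal H}|+1)2^L\le(Cm)^L .$$
By (\ref{kstep}) and (\ref{gain}), $Y(LN,q)\le(2Y^*-\eps m)_+$ on $\Omega_0$. The added candidate shows that $Y(LN,q)\le2Y^*+2a_1m$ always. Thus
$$Ee^{Y(LN,q)}\le1+(Cm)^2\Big(e^{-\eps m}+2e^{2a_1m-m^{5/4}/2}\Big)\le2$$
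if $L$ is large. This proves (\ref{hyp}).

\medskip\noindent
(iv) {\em Conclusion.} With probability at least $1/2$ we have $V(T,Q)/T\ge\underline G(n,Q)-u(n,Q)\ln4$. For fixed $Q>q_*$ and $n\to\infty$, Lemma \ref{LG} gives
$$\underline G(n,Q)\sim g(0)(a_1n)^{3/4}\big(1-(q_*/Q)^{1/3}\big),\qquad u(n,Q)\le Cq_*^{1/3}n^{3/4}/Q .$$
It remains to take $\eps$ small and $Q$ large.
\end{Proof}

The paths just found lose a mass of order $QT$ relative to the flow. Extinction lets us remove this loss.

\begin{Lemma}\label{Lzero}
Theorem \ref{lpp}(b) holds.
\end{Lemma}

\begin{Proof}
Let $\bar v$ be the supremum of those $v'\ge0$ for which $P(V(N,0)\ge v'N(\ln N)^{3/4})\to1$ as $N\to\infty$. Suppose that $\bar v<v<v_*$. Take $L$ and $Q$ from Lemma \ref{Llow}, and put $v'=(1-\kappa)\bar v$ with $\kappa>0$. For powers $N$ of $L$ consider
$$\Xi_N=\frac{V(2N,0)}{2N(\ln N)^{3/4}} .$$
By concatenation, $\Xi_N\ge v'$ with probability tending to one.

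Among $0$-paths, the line of speed $Q$ from $0$ is at time $N$ at a height $-\zeta\le0$, and $E\zeta=QN$. With probability at least $1/4$, we have both $\zeta\le4QN$ and $V(N,Q)\ge vN(\ln N)^{3/4}$ in the frame of this line.

Now start a line of speed zero from $-\zeta$ at time $N$. It is at $0$ at time $2N$ with conditional probability $e^{-2\zeta/N}\ge e^{-8Q}$; this is the extinction probability of a Feller diffusion. In its frame, $V(N,0)\ge v'N(\ln N)^{3/4}$ with conditional probability tending to one. Hence $\Xi_N\ge(v+v')/2$ with probability at least $e^{-8Q}/4-o(1)$. For small $\kappa$ it follows that
$$v'':=\liminf E\min(\Xi_N,v)\ge v'+e^{-8Q}(v-v')/8>\bar v .$$

For any large $T$, choose a power $N$ of $L$ with $T/(Ln^2)<N\le T/n^2$. Then $\ln N\sim n$. Split $[0,T]$ into $\lfloor T/2N\rfloor\ge n^2/3$ intervals of length $2N$ and a remainder. Concatenation and Hoeffding's inequality give, for every $\eps>0$,
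$$P\big(V(T,0)<(v''-\eps)Tn^{3/4}\big)\le e^{-cn^2}.$$
This contradicts the definition of $\bar v$, so $\bar v\ge v_*$. The same use of Hoeffding's inequality now gives the error bound $e^{-cn^2}\le T^{-A}$ in Theorem \ref{lpp}(b).
\end{Proof}

We turn to Equation (\ref{burg}). Fix $\eps\in(0,1/2)$ and a large $A$, and take $L$ from Theorem \ref{lpp}(a). The field
$$\gamma^{-1/2}\psi\big(st/T,\ \sqrt\gamma\,xt/T\big)$$
solves (\ref{burg}) with noise parameter $1$ and viscosity $\tilde\nu=\nu T/(\gamma t)$. Its mass is that of $\psi$ multiplied by $\tilde\nu/\nu$. Let $T$ be the power of $L$ with $\tilde\nu\in[1/\eps,L/\eps)$. Then $T\asymp t/\nu$. So it suffices to prove (i) and (iii) of Theorem \ref{main} at time $T$ under the assumptions
\begin{equation}\label{norm}
\gamma=1,\quad1/\eps\le\nu\le L/\eps,\quad c\le M_0\le C_0T,\quad{\rm supp}\,\psi_0\subset[-C_0T,C_0T].
\end{equation}
From now on constants may depend on $\eps$, $A$, $L$ and $C_0$. Since $\exp(M_s/(T+s/2))$ is a local martingale,
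\begin{equation}\label{mass}
P\Big(\sup_{s\le T}M_s\ge K\Big)\le Ce^{-K/2T},\qquad EM_T^2\le CT^2 .
\end{equation}

\begin{Defi}\label{masscoord}\rm
Let $U(s,x)=\int_{-\infty}^x\psi(s,y)\,dy$. Enlarge the space by an independent white noise $\eta'$. For predictable $\varphi$ put
$$\iint\varphi\,dW=\iint\varphi(s,U(s,y))\sqrt{\psi(s,y)}\,\eta(ds,dy)+\iint_{a\notin[0,M_s]}\varphi(s,a)\,\eta'(ds,da).$$
The quadratic variation is $\iint\varphi^2\,ds\,da$, so $W$ is a white noise on $\R_+\times\R$ for the filtration $(\F_s)$. The field $U$ is continuous and, weakly in $x$,
\begin{equation}\label{U}
dU=(\nu U_{xx}+\psi^2)\,ds+\int_0^UW(ds,da),\qquad U_x=\psi .
\end{equation}

We use the following facts from \cite[Theorems 3.1--3.3]{DL}. For $q\ge0$, the equation $d\zeta=q\,ds+\int_0^\zeta W(ds,da)$ has a unique non-negative strong solution. It is a Feller diffusion with immigration rate $q$. For $q=0$, solutions are ordered like their initial values, and their differences over disjoint intervals of initial values are independent Feller diffusions.

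Take the right-continuous version of the solution map for $q=0$ from time $t-1$ to time $t$, and extend it to negative values using the noise on the negative half-line. This gives maps $\Phi_t$ as in Section \ref{result}, with $\Phi_t$ independent of $\F_{t-1}$ and $M_t=\Phi_t(M_{t-1})$.

For an $\F_t$-measurable $a\ge0$, let $\ell^q$ solve
$$d\ell^q=-q\,ds+\int_0^{\ell^q}W(ds,da'),\qquad\ell^q_t=a .$$
We construct it as $\ell^0-\zeta$, where $\zeta$ starts at $0$ and solves the equation above for the white noise $W(ds,\ell^0_s-da')$. Then $\ell^0_{t+1}=\Phi_{t+1}(a)$ and $Ee^{\theta\zeta_{t+1}}=(1-\theta/2)^{-2q}$.
\end{Defi}

\begin{Lemma}\label{Lito}
Assume (\ref{norm}). Let $\cal N$ be an independent standard normal variable.
\begin{enumerate}
\item[(a)] If $\ell^q_t=U(t,x_0)$, then for $s>0$
$$E\big(\ell^q_{t+s}-U(t+s,x)\big)_+\le M_0\,P\big(x+2\sqrt q\,s+\sqrt{2\nu s}\,{\cal N}<x_0\big).$$
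\item[(b)] For $\F_t$-measurable $a\ge0$,
$$E\big(U(t+1,x)-\Phi_{t+1}(a)\big)_+\le\nu E\Big[\exp\Big(\frac{(U(t,x+\sqrt{2\nu}\,{\cal N})-a)_+}{\nu-1/2}\Big)-1\Big].$$
\item[(c)] For $x\ge T^4$ and large $T$,
$$EU(T,-x)+E\big(M_T-U(T,x)\big)\le CT\exp(-x^{1/4}/4).$$
\end{enumerate}
\end{Lemma}

\begin{Proof}
Put $\bar U=U-\ell^q$. Let $\Theta(s,v)$ be of class $C^{1,2}$ and let $\varphi(s,x)$ be a Gaussian kernel. Then $\la\Theta(s,\bar U),\varphi\ra$ is a semimartingale with drift
\begin{equation}\label{ito}
\la\Theta,\varphi_s+\nu\varphi_{xx}\ra+\big\la\Theta_s+\tfrac12|\bar U|\Theta_{vv}+(\Theta_v-\nu\Theta_{vv})\psi^2+q\Theta_v,\ \varphi\big\ra .
\end{equation}
To see this, mollify (\ref{U}) in $x$, apply It\^o's formula and integrate by parts. Then stop when $M$, $|\ell^q|$ or $\int\|\psi\|_{L^2}^2ds$ becomes large. The mollified $U$ converges boundedly and the mollified $\psi$ converges in $L^2$. The noise coefficient converges in $L^2(da)$ to the signed indicator of the interval between $\ell^q$ and $U$. This gives (\ref{ito}).

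Below, $\varphi$ is a backward heat kernel which tends to the point mass at the point under consideration. The stopping and the passage to the point mass are handled by Fatou's lemma. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$, $\chi'=1$ on $[\kappa,\infty)$ and $\chi''\le2/\kappa$.

(a) Take $\Theta=\chi(-v)$. Since $\Theta_v\le0$,
$$\Theta_v(\psi^2+q)\le2\sqrt q\,\Theta_v\psi=2\sqrt q\,\partial_x\Theta(\bar U).$$
Choose $\varphi$ with $\varphi_s+\nu\varphi_{xx}-2\sqrt q\,\varphi_x=0$. The drift is then at most $\la1_{\{0<|\bar U|<\kappa\}},\varphi\ra$. As $\kappa\to0$, dominated convergence shows that $\la(\ell^q-U)_+,\varphi\ra$ is a local supermartingale. At time $t$ we have $(\ell^q-U)_+\le M_t1_{(-\infty,x_0)}$. This gives (a).

(b) Take $q=0$ and $\Theta=e^{\theta(s)\chi(v)}-1$, where $1/\theta(s)=\nu-(t+1-s)/2$. Then $\theta'=-\theta^2/2$ and $\nu\theta\ge1$. For $v\ge\kappa$ we get $\Theta_v\le\nu\Theta_{vv}$ and $\Theta_s+\frac12v\Theta_{vv}\le C\kappa e^{\theta v}$. For $0<v<\kappa$, both $\Theta_v-\nu\Theta_{vv}$ and $\Theta_s+\frac12v\Theta_{vv}$ are bounded above uniformly in $\kappa$. For $v\le0$ they vanish. Choose $\varphi$ with $\varphi_s+\nu\varphi_{xx}=0$ and let $\kappa\to0$. Then $\la e^{\theta\bar U_+}-1,\varphi\ra$ is a local supermartingale. Since $v\le\nu(e^{v/\nu}-1)$, (b) follows.

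(c) The second term is bounded by (a) with $t=q=0$ and $x_0=C_0T$. For the first term take $\ell^q=0$ and $\Theta=e^{v/\nu}-1$. Then $\Theta_v=\nu\Theta_{vv}$, and $\frac12v\Theta_{vv}\le(1+K)\Theta$ for $0\le v\le K$. Hence
$$E\Big[U(T,-x);\ \sup_{s\le T}M_s\le K\Big]\le\nu e^{(1+K)T+M_0}P\big(\sqrt{2\nu T}\,{\cal N}\ge x-C_0T\big).$$
Take $K=\sqrt x$. On the complementary event use (\ref{mass}) and the Cauchy--Schwarz inequality.
\end{Proof}

\begin{Lemma}\label{Lstep}
Assume (\ref{norm}) and let $C_1$ be large. Put $\vartheta=T^{-A}$, $y_*=\lceil C_1\sqrt n\rceil$, $J(0)=0$, and $J(y)=(1+\eps)y^2/4+C_1n$ for $y\ge1$. For large $T$, with probability at least $1-T^{-A}$, the following hold for all integers $0\le t<T$, $|x|\le T^2$ and $0\le y\le T^2$:
\begin{align}
U(t+1,x-y+y_*)&\ge\Phi_{t+1}(U(t,x))-J(y)-\vartheta,\label{low}\\
U(t+1,x)&\le\Phi_{t+1}\Big(\max_{z\in\N_0}\Big[U(t,x+z)-\tfrac{1-\eps}4(z-y_*)_+^2\Big]\Big)+\vartheta .\label{up}
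\end{align}
\end{Lemma}

\begin{Proof}
It suffices to show that each single inequality fails with probability at most $T^{-A-6}$.

For (\ref{low}), start $\ell^q$ at $U(t,x)$ with $q=y^2/4$. Lemma \ref{Lito}(a) gives
$$E\big(\ell^q_{t+1}-U(t+1,x-y+y_*)\big)_+\le M_0e^{-y_*^2/4\nu}.$$
The gap $\zeta=\Phi_{t+1}(U(t,x))-\ell^q_{t+1}$ vanishes for $y=0$. In general $Ee^{\theta\zeta}\le e^{\theta(1+\eps)q}$ for some $\theta=\theta(\eps)>0$, so $P(\zeta>J(y))\le T^{-\theta C_1}$. Markov's inequality gives the claim for large $C_1$.

For (\ref{up}), let $a\ge0$ be the maximum that appears there. By monotonicity, $U(t,x+z)-a\le\frac{1-\eps}4(z+1-y_*)_+^2$ for all real $z$. Since $\nu\ge1/\eps$, we have $(1-\eps)/(\nu-1/2)<1/\nu$. So the right side in Lemma \ref{Lito}(b) is at most $C\exp(-(y_*-1)^2/4\nu)$. Apply Markov's inequality again.
\end{Proof}

\begin{Lemma}\label{Lloc}
Theorem \ref{main}(i) holds.
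\end{Lemma}

\begin{Proof}
Assume (\ref{norm}). We work on the event that the conclusion of Lemma \ref{Lstep} holds, that $\sup_{s\le T}M_s\le Tn^2$, and that Theorem \ref{lpp} applies to the two families of recentred maps used below. Its complement has probability $O(T^{-A})$. By (\ref{mass}), it contributes $O(T^{1-A/2})$ to the expected mass.

\medskip\noindent
(i) {\em The rear.} Let $\ell_0=M_0$ and $\ell_t=\Phi_t(\ell_{t-1})-\vartheta$. Then $\ell_T\le M_T$ and $E(M_T-\ell_T)=T\vartheta$. Apply Theorem \ref{lpp}(b) to the maps $\Phi_t^\ell$ and add $\ell$ to the resulting path. We get a sequence with
$$a_t=\Phi_t(a_{t-1})-q_t-\vartheta,\quad a_0=M_0,\quad a_T=\ell_T,\quad\sum_t2\sqrt{q_t}\ge(v_*-\eps)Tn^{3/4}.$$
Let $y_t\ge0$ be the largest integer with $J(y_t)\le q_t$. Then $y_t\ge2\sqrt{q_t/(1+\eps)}-C\sqrt n$. If $\sum_ty_t>\lfloor T^{3/2}\rfloor$, lower the $y_t$ until equality holds.

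Put $x_0=\lceil C_0T\rceil$ and $x_t=x_{t-1}-y_t+y_*$. By (\ref{low}) and induction, $U(t,x_t)\ge a_t$. Therefore the mass to the right of
$$-\big((1+\eps)^{-1/2}(v_*-\eps)-\eps\big)Tn^{3/4}$$
is at most $M_T-\ell_T$.

\medskip\noindent
(ii) {\em The front.} Now let $\ell_0=0$ and $\ell_t=\Phi_t(\ell_{t-1})+\vartheta$, so that $\ell_T\ge0$ and $E\ell_T=T\vartheta$. Put
$$x_T=-\big\lceil\big((1-\eps)^{-1/2}(v_*+\eps)+\eps\big)Tn^{3/4}\big\rceil .$$
Going backwards, let $z_t$ be a maximizer in (\ref{up}) for $U(t,x_t)$, and set $x_{t-1}=x_t+z_t$. Since $z_t\le y_*+Cn\sqrt T$, all $|x_t|$ are at most $T^2$.

Write $c_t=\frac{1-\eps}4(z_t-y_*)_+^2$, $c_{T+1}=0$, and $a_t=U(t,x_t)-c_{t+1}\ge0$. Then
$$a_t\le\Phi_t(a_{t-1})+\vartheta-c_{t+1}.$$
So $h=a-\ell$ is a $0$-path for the maps $\Phi^\ell_t$, with speeds at least $c_{t+1}$ and with $0\le h_0\le M_0$. Also $c_1\le M_0$.

Suppose that $U(T,x_T)>\ell_T$, that is, $h_T>0$. A $0$-path from $0$ never becomes positive, so $h_0>0$. Hence $x_0\ge-C_0T$. Theorem \ref{lpp}(a) gives
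$$-x_T\le C_0T+\sum_tz_t\le C_0T+Ty_*+(1-\eps)^{-1/2}\big((v_*+\eps)Tn^{3/4}+2\sqrt{M_0}\big).$$
For large $T$ this contradicts the choice of $x_T$. Thus the mass to the left of $x_T$ is at most $\ell_T$.

Since $\eps$ and $A$ are arbitrary, the lemma follows.
\end{Proof}

\begin{Lemma}\label{Lend}
Theorem \ref{main}(ii) and (iii) hold.
\end{Lemma}

\begin{Proof}
For (ii) we use the original variables. The mass $M_t$ is a sum of a Poisson number, with mean $2M_0/(\gamma t)$, of exponential variables with mean $\gamma t/2$. Hence $tP(M_t>0)\ge c$ for $t\ge t_0$, and $P(M_t<\kappa t\mid M_t>0)\le2\kappa/\gamma$. It follows that
$$E[M^{\rm out}_t/M_t\mid M_t>0]\le2\kappa/\gamma+EM^{\rm out}_t/(c\kappa),$$
and (ii) follows from (i).

For (iii) assume (\ref{norm}). By Lemma \ref{Lito}(c), $E\int_{|x|>T^4}|x|\psi(T,x)\,dx=o(1)$. Test (\ref{burg}) with $K\tanh(x/K)$, take expectations, and let $K\to\infty$. Monotone and dominated convergence give
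$$E\int_0^T\|\psi_s\|_{L^2}^2\,ds=\int x\psi_0(x)\,dx-E\int x\psi(T,x)\,dx .$$
The first term on the right is $O(M_0T)$. By (i) with $A>4$, and since $EM_T=M_0$, the right side is $(v_*+O(\eps))M_0Tn^{3/4}$.
\end{Proof}

\section{Auxiliary Results}\label{aux}

\begin{Lemma}\label{LG}
Equations (\ref{ode}) and (\ref{gdef}) have unique solutions, and $1.75<g(0)<1.95$. The function $G$ is continuous for $\tau>0$, $q\ge0$, and smooth for $q>0$. For $q>0$ the following hold.
\begin{enumerate}
\item[(a)] $G_q>0$, $2q\le-G_q/G_{qq}\le3q$, and $G_\tau=H(G_q,-G_{qq})$.
\item[(b)] $2\sqrt q\le G\le2\sqrt q+C\tau^{3/4}$. Also $g'(y)\le Cy^{-1/3}$, and $g'(y)\sim y^{-1/2}$ as $y\to\infty$.
\item[(c)] $|q\partial_q\ln F|+|\tau\partial_\tau\ln F|\le C$ for $F=G_q$ and for $F=-G_{qq}$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
The right side of (\ref{ode}) extends continuously to the closed wedge $2y\le\rho\le3y$. It equals $3$ on the lower edge and is less than $3$ on the upper edge for $y>0$. So solutions started at $(\kappa,2\kappa)$ stay in the wedge, and a limit as $\kappa\to0$ solves (\ref{ode}). The right side decreases in $\rho$, which gives uniqueness. Clearly $\rho'\le3=\rho'(0)$. At a first zero of $\rho'$ we would have $\rho''=\frac92\rho^{-1/3}>0$, which is impossible. Hence $0<\rho'\le3$.

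The solution of (\ref{gdef}) is given by
$$\ln\frac{g(y)}{2\sqrt y}=\int_y^\infty\Big(\frac1{2s}-\frac1{2s+\frac43\rho(s)^{1/3}}\Big)ds\in(0,Cy^{-2/3}).$$
Since $g'/g$ is integrable at $0$, we have $0<g(0)<\infty$. This gives (b). If $\rho(s)$ is replaced by $cs$, the integral is elementary and yields $g(0)=2(2/3)^{3/4}c^{1/4}$. The cases $c=2$ and $c=3$ give the bounds on $g(0)$.

Differentiating (\ref{gdef}) and inserting (\ref{ode}) gives $-g'/g''=\rho$. With $y=q\tau^{-3/2}$ we get
$$G_\tau=\tau^{-1/4}\big(\tfrac34g-\tfrac32yg'\big)=\tau^{-1/4}g'\rho^{1/3}=H(G_q,-G_{qq}),$$
and (a) follows. Finally, $y(\ln g')'=-y/\rho$ and $y(\ln|g''|)'=-y(1+\rho')/\rho$ are bounded. Self-similarity gives (c).
\end{Proof}

\begin{Lemma}\label{LZ}
We have $Z_j(0,0)=0$. For $0\le\theta\le\sqrt\delta/4$,
$$E\exp\big(\theta|Z_j(i,s)-Z_j(i',s')|\big)\le4\exp\big(4\theta^2(|i-i'|+|s-s'|)\big).$$
The law of $Z_j(\cdot,0)$ does not depend on $N$. As $\delta\to\infty$, its finite-dimensional distributions converge to those of a two-sided Brownian motion.
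\end{Lemma}

\begin{Proof}
The difference of the two lines is the sum of a martingale $Y_t$ with $Y_0=0$ and a deterministic term. The latter is bounded by $\bar d=(|i-i'|+|s-s'|)\delta N$. By (\ref{lap}), for $0<\vartheta\le1$,
\begin{align*}
E[\cosh(\vartheta Y_t)\mid\mbox{past}]&\le\cosh(\vartheta Y_{t-1})\,e^{\vartheta^2(\bar d+|Y_{t-1}|)}\\
&\le e^{\vartheta^2\bar d+\vartheta}\cosh\big((\vartheta+\vartheta^2)Y_{t-1}\big).
\end{align*}
The second inequality follows by integrating $\tanh z\ge1-1/z$. Start with $\vartheta=\theta/(N\sqrt\delta)\le1/(4N)$ and iterate $N$ times. The parameter stays below $2\vartheta$, so
$$E\cosh(\vartheta Y_N)\le\exp(4N\vartheta^2\bar d+1/2).$$
This gives the stated bound.

The composition of $N$ maps $\Phi_t$ has independent increments and satisfies (\ref{lap}) with $1-N\theta/2$ as denominator. Hence $Z_j(\cdot,0)$ has independent increments, with logarithmic moment generating function $\theta^2/(2-\theta/\sqrt\delta)$ per unit length. The remaining claims follow.
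\end{Proof}

\begin{Lemma}\label{LB}
Let $\eps>0$ and $m=\ln L$.
\begin{enumerate}
\item[(a)] Let $\cal H$ be the set of $i\in\Z^{L+1}$ with $i_0=i_L=0$ and $D(i)\le(a_*/3+\eps)mL$. For large powers $L$ of $2$, we have $|{\cal H}|\le(Cm)^L$ and
$$P\Big(\max_{i\in\cal H}B(i)<(4a_*/3-\eps)mL\Big)\le\exp(-m^{5/4}).$$
\item[(b)] Given $\lambda,K>0$, there are arbitrarily large $L$ with the following property. For all $\alpha,\beta>0$ such that $\alpha,\beta,H(\alpha,\beta)\le K$,
$$E\exp\Big(\frac\lambda L\max\big[\alpha B(i)-\beta D(i)\big]\Big)\le\exp\big(\lambda(a_*H(\alpha,\beta)+\eps)m\big),$$
where the maximum is over $i\in\Z^{L+1}$ with $|i_0|,|i_L|\le2L$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
By Brownian scaling, $E\Gamma_L(d)=d^{1/4}E\Gamma_L(1)$. The Gaussian variables in the definition of $\Gamma_L(d)$ have variance at most $\max|h_j|/L\le\sqrt{2d}$. Gaussian concentration therefore gives
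\begin{equation}\label{conc}
\ln E\exp\big(\theta(\Gamma_L(d)-E\Gamma_L(d))\big)\le\theta^2\sqrt d,\qquad\theta\in\R .
\end{equation}

(a) Summing $e^{-D(i)/m}$ over all integer sequences with $i_0=0$ gives the bound on $|{\cal H}|$. Take $d=a_*m/3$. By (\ref{opw}), $E\Gamma_L(d)\sim4a_*m/3$. By (\ref{conc}), except with probability $\exp(-cm^{3/2})$, there is a real sequence $h$ with zero end values, $D(h)\le dL$ and $B(h)\ge(4a_*/3-\eps/2)mL$.

For large $L$ the sequence $i=\lfloor h\rfloor$ belongs to $\cal H$. Moreover
$$B(h)-B(i)\le\sum_j\ \sup_{0\le z\le1}\big(B_j(i_j+z)-B_j(i_j)\big).$$
For fixed $i$, the terms on the right are i.i.d.\ with exponential moments. By a union bound, the sum is at most $CL\ln m$ for all $i\in\cal H$, except with probability $e^{-L}$. This proves (a).

(b) Let $L'$ be a power of $2$ and $m'=\ln L'$. Consider real sequences of length $L'$ with zero end values. By scaling, $\max(\alpha B-\beta D)/L'$ has the law of $H(\alpha,\beta)\Xi$, where
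$$\Xi=\max(B-D)/L'\le\max_{j\in\N_0}\big(\Gamma_{L'}(j+1)-j\big).$$
By (\ref{opw}), $\sup_d(d^{1/4}E\Gamma_{L'}(1)-d)\sim a_*m'$. Summing the exponential moments from (\ref{conc}) over $j$ gives
$$\theta^{-1}\ln Ee^{\theta\Xi}\le(a_*+o(1))m'$$
for each $\theta>0$. The left side increases with $\theta$, so this bound is uniform for bounded $\theta$.

Now put $l=\lceil L'/\sqrt{m'}\rceil$ and $L=L'-2l$. Extend $i$ linearly over $l$ steps on each side, so that it vanishes at $-l$ and at $L+l$. This raises $D$ by at most $CL\sqrt m$. It changes $B$ by one of at most $(4L+1)^2$ centred Gaussian variables, each of variance at most $CL^2/\sqrt m$. The maximum $Y$ of their absolute values satisfies
$$E\exp(\sqrt m\,Y/L)\le2(4L+1)^2e^{C\sqrt m}.$$
By Jensen's inequality, $\ln Ee^{\theta Y/L}=O(\sqrt m)$ for bounded $\theta$. Since $L'/L\to1$, the Cauchy--Schwarz inequality completes the proof.
\end{Proof}

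\end{document}
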